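\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cE}{\mathcal E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Arnold's rouble problem\\ for simple folds and unfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnold asked in 1956 whether a sheet of paper can be folded flat into a figure of larger perimeter. This is known to be possible when several creases are bent at once, but the question has remained open when the sheet is folded and folded back along one line at a time. We settle this case. No sequence of simple folds and unfolds, each moving any number of top or bottom layers, takes a simple polygon to a figure of larger perimeter. In contrast, if a connected flap may be reflected even when it is hidden between other layers, then the perimeter can be made arbitrarily large, with no self-crossing in any intermediate state. The main tool is a factorisation of simply folded sheets into basic folds, under which a Crofton-type energy does not increase.
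\end{abstract}

\section{Introduction}
\subsection{Setting}
\subsubsection{Folded states}
Our sheet of paper is a simple polygon $K\subset\bbR^2$, not necessarily convex. A \emph{folding map} is a map $f:K\to\bbR^2$ which preserves distances on each triangle of some finite triangulation of $K$. Two triangles \emph{overlap} if their images have a common interior point. A \emph{state} is a pair $(f,h)$, where $f$ is a folding map and $h$ assigns a real \emph{height} to each triangle, so that overlapping triangles have different heights. The heights serve only to record which of two overlapping triangles lies above the other. Subdividing triangles, while keeping their heights, does not change the state. The \emph{flat sheet} is the state $(\mathrm{id},0)$.

An edge shared by two triangles $\sigma,\tau$ is a \emph{crease} if $f$ has opposite orientations on $\sigma$ and $\tau$. In that case $f(\sigma)$ and $f(\tau)$ lie on the same side of the image of the edge. The \emph{span} of the crease is the closed interval with endpoints $h(\sigma)$ and $h(\tau)$. For a finite union of triangles $P$, we write $\per P$ for the length of its boundary, including the boundaries of holes.

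\subsubsection{Simple moves}
Let $H$ be an open half-plane with boundary line $\ell$, and let $\rho$ be the reflection in $\ell$. A \emph{flap} is a union $U$ of connected components of $f^{-1}(H)$. Reflecting it produces the folding map
\[
f^U=\begin{cases}\rho\circ f&\text{on }U,\\ f&\text{on }K\setminus U.\end{cases}
\]
After subdivision, the interior of each triangle is either contained in $U$ or disjoint from it. We call the triangle \emph{moved} or \emph{fixed} accordingly.

Suppose that every moved triangle is higher than every fixed triangle which it overlaps. Then the flap can be turned over the top of the rest of the sheet. The new state is $(f^U,h')$, where $h'=h$ on fixed triangles and $h'=C-h$ on moved ones, and the constant $C$ is such that all moved triangles end up higher than all fixed ones. A \emph{simple move} is this operation, or the same operation with ``lower'' in place of ``higher''. The line $\ell$ may contain images of existing creases, so a simple move can open creases, create creases, or do both at once. A state is \emph{simply folded} if it is obtained from the flat sheet by finitely many simple moves.

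\begin{rem}
One could also rotate rigidly about $\ell$, by a half-turn, a part of the sheet which lies on both sides of $\ell$. If the paper is not to pass through itself, this part must be on top on one side of $\ell$ and at the bottom on the other. The outcome is then that of two consecutive simple moves, so such rotations are covered as well.
\end{rem}

The question we study is whether every simply folded state satisfies the \emph{perimeter inequality}
\begin{equation}\label{eq:per}
\per f(K)\le\per K.
\end{equation}

\subsubsection{Flap reflections}
A second way of folding along one line is to reflect a connected flap, exposed or not, and to ask only that the result does not cross itself. The \emph{faces} of $f$ are the polygons into which the creases cut $K$. We call a state \emph{non-crossing} if $h$ is constant on faces and the usual conditions of flat origami \cite{Justin,DO} hold:
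\begin{enumerate}
\item[(N1)] if the height of a face $F$ is interior to the span of a crease, then the image of the crease misses the interior of $f(F)$;
\item[(N2)] if the images of two creases share a segment and their faces lie on the same side of it, then their spans are nested or disjoint.
\end{enumerate}
A \emph{flap reflection} is a passage from a non-crossing state $(f,h)$ to a non-crossing state $(f^U,h')$, where $U$ is a single component of $f^{-1}(H)$ and overlapping fixed triangles keep their order. Reverse folds and sinks along a single line are of this kind. No rigid motion between the two states is required.

\subsection{Background}
\subsubsection{Unrestricted foldings}
The question of whether \eqref{eq:per} can fail is Problem 1956-1 in Arnold's collection \cite{Arnold}. It is known as the rumpled rouble problem, or the Margulis napkin problem. If $K$ and $f(K)$ are convex, then \eqref{eq:per} holds, because contractions do not increase the perimeter of a convex hull, see \cite{Alexander,Petrunin}. Without convexity of $f(K)$ it can fail. Yaschenko \cite{Yaschenko} obtained a small gain in perimeter, and Lang's sea urchin \cite{Lang} gives an arbitrarily large one. Tarasov \cite{Tarasov} showed that a comb of arbitrarily large perimeter can be reached without stretching the paper along the way. We refer to \cite{Petrunin,PY} for accounts of these constructions, all of which bend several creases simultaneously.

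\subsubsection{One line at a time}
Simple folds were introduced to computational geometry by Arkin et al.\ \cite{Arkin}. Several models are in use \cite{ADK,ABD}, the most permissive being that of some-layers folds along finite segments. Our simple moves comprise these folds together with unfolding.

If every fold takes along all the layers on one side of the line, then the perimeter never increases, and \eqref{eq:per} is an exercise \cite{Petrunin}. This argument breaks down once a layer may be lifted off another one.

\begin{ex}\label{ex:back}
Fold the right half of the unit square over the left half. The perimeter drops to $3$. Now fold the top layer back along the vertical line with abscissa $3/8$. The perimeter rises to $7/2$.
\end{ex}

Petrunin \cite{Petrunin} points out that it is unknown whether a sequence of such folds and backward folds can violate \eqref{eq:per}. He describes the operation by a picture, and either of the two definitions above may be taken to formalise it. The questions for simple folds and for reflections of connected flaps have both been listed as open in \cite{Wiki}. We know of no earlier result on either beyond the all-layers case and the convex case.

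\subsection{Main results}
We first answer the question for simple moves.

\begin{thm}\label{th:main}
Let $(f,h)$ be a simply folded state of a simple polygon $K$. Then $\per f(K)\le\per K$. Equality holds if and only if $f$ is the restriction of an isometry of the plane.
\end{thm}

In particular, none of the figures of \cite{Lang,Tarasov,Yaschenko} with increased perimeter can be produced by simple moves, however many auxiliary creases are made and opened on the way. For flap reflections the answer is the opposite one.

\begin{thm}\label{th:hidden}
Let $K$ be a square and $L>0$. There is a finite sequence of flap reflections which takes the flat sheet to a state $(f,h)$ with $\per f(K)>L\per K$.
\end{thm}

The final figure in Theorem~\ref{th:hidden} is a comb with many thin teeth, an idea which belongs to Lang and Tarasov. What is new is that it is reached one connected flap at a time, through non-crossing states.

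Our strategy for Theorem~\ref{th:main} has a parallel in the work of Brigati and Hartarsky \cite{BH} on non-bilinear Dirichlet forms. To show that an energy does not increase under the folding maps of the real line, they factor these maps into basic ones. They then treat each basic map by cutting and pasting, together with the invariance of the energy under reflection. For local energies, this amounts to cutting at the fold, reflecting one piece, and reassembling by additivity \cite[Section 3.3]{BH}. In the plane, our energy counts the components of the preimage of a line and integrates over all lines. It is additive across a fold only if the layers along the fold have been glued together, so we need a factorisation in which glued points are never torn apart. Gluing layers which can no longer be separated is also a device of \cite{Arkin}, in one dimension and for all-layers folds.

Given a triangulation, a \emph{splitting} of $K$ is a pair $(A,B)$ of non-empty unions of triangles such that each triangle is contained in exactly one of them.

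\begin{thm}\label{th:fact}
Let $(f,h)$ be simply folded. There exist a triangulation of $K$, an integer $k\ge0$, folding maps $g_0,\dots,g_k$ for this triangulation, lines $\ell_1,\dots,\ell_k$ with reflections $\rho_1,\dots,\rho_k$, and splittings $(A_j,B_j)_{j=1}^k$ with the following properties, where $\beta_j=A_j\cap B_j$.
\begin{enumerate}
\item[\textup{(F1)}] The map $g_0$ is the restriction of an isometry, and $g_k=f$. The edges of $\beta_1,\dots,\beta_k$ form a partition of the creases of $f$.
\item[\textup{(F2)}] We have $g_{j-1}(\beta_j)\subset\ell_j$, $g_j=g_{j-1}$ on $A_j$, and $g_j=\rho_j\circ g_{j-1}$ on $B_j$.
\item[\textup{(F3)}] Let $i<j$ and $x,y\in\beta_i$. If $g_i(x)=g_i(y)$, and this point is not the image under $g_i$ of a vertex of $\beta_i$, then $x$ and $y$ both lie in $A_j\setminus B_j$ or both lie in $B_j\setminus A_j$.
\end{enumerate}
\end{thm}

The maps $g_j$ need not occur in the original sequence of moves. In particular, the factorisation contains no unfolding.

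\subsection{Plan of the paper}
Section~\ref{sec:fact} contains the proof of Theorem~\ref{th:fact}, which is the only part of the proof of Theorem~\ref{th:main} that uses the order of the layers. Section~\ref{sec:per} introduces the energy and deduces Theorem~\ref{th:main}. The construction for Theorem~\ref{th:hidden} is given in Section~\ref{sec:hidden}, and Section~\ref{sec:future} lists some remaining questions.

\section{Factorisation of simply folded states}\label{sec:fact}
In this section we fix a finite sequence of simple moves starting from the flat sheet, and one triangulation which is fine enough for all of its states and flaps.

\subsection{Preliminaries}
An interior edge is a \emph{hinge} of a move if exactly one of its two triangles is moved. Hinges are mapped into the line $\ell$ of the move. A hinge is a crease after the move if and only if it was not one before. All other edges keep their status.

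A \emph{ray} is the germ of an open half-line starting at an interior point of $K$, which need not be a vertex. A folding map sends rays to germs of half-lines. A ray which runs along a crease or a hinge is itself called a crease or a hinge, and it inherits the two triangles and, for a crease, the span of that edge. Two crease rays, possibly based at different points, are \emph{locked} if they have the same image, their triangles lie on the same side of this image, and their spans intersect (see Figure~\ref{fig:lock}). Every crease ray is locked with itself.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line cap=round,very thick]
\draw[red] (3,0)--(0.6,0) arc (270:90:0.6)--(3,1.2);
\draw[blue] (3,0.4)--(0.6,0.4) arc (270:90:0.2)--(3,0.8);
\draw[red] (8,0)--(5.6,0) arc (270:90:0.2)--(8,0.4);
\draw[blue] (8,0.8)--(5.6,0.8) arc (270:90:0.2)--(8,1.2);
\end{tikzpicture}
\caption{Cross-sections of two creases which are locked (left) and not locked (right).}
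\label{fig:lock}
\end{figure}

\begin{lem}\label{lem:lock}
Consider a simple move and two rays.
\begin{enumerate}
\item[\textup{(a)}] If they are locked before the move and neither is a hinge, then their triangles are all moved or all fixed, and they are locked after the move.
\item[\textup{(b)}] If they have the same image and both become creases in this move, then they are locked after the move.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the images of the triangles have a common interior point. If the two triangles of one ray were moved and those of the other fixed, the definition of a simple move would make the spans disjoint. Hence either nothing changes, or the images are all reflected and the heights all replaced by $C-h$. In both cases the rays stay locked.

In (b), each ray has a moved triangle with image in $\overline H$ and a fixed triangle with image on the other side of $\ell$. After the move, all these triangles lie on the latter side. Both spans contain any number separating the new heights of the moved triangles from those of the fixed ones.
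\end{proof}

A \emph{fan} is a family $r=(r(\theta))_{\theta\in[0,\pi]}$ of rays at one point, turning at unit speed in either direction, whose \emph{end rays} $r(0)$ and $r(\pi)$ are creases. It sweeps a half-disc. Its \emph{mirror} is the other fan with the same $r(0)$ and $r(\pi)$. The rays $r(\theta)$ with $0<\theta<\pi$ are \emph{inner}. An inner ray $r(\theta)$ is a crease exactly when the image ray reverses its direction of rotation at $\theta$.

Two fans $r,r'$ are \emph{matched} if $r(\theta)$ and $r'(\theta)$ have the same image for every $\theta$, and are locked whenever they are creases. By the previous observation, matched fans have their creases at the same angles.

\begin{lem}\label{lem:fan}
Let $r,r'$ be matched before a simple move with flap $U$. Assume that they have an inner crease, or that none of their end rays is a hinge. Then
\begin{equation}\label{eq:same}
r(\theta)\subset U\iff r'(\theta)\subset U,\qquad\forall\theta\in[0,\pi].
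\end{equation}
In particular, their inner hinges occur at the same angles. If no end ray is a hinge, then the fans are matched after the move.
\end{lem}
\begin{proof}
Let $\Theta$ be the relatively open set of $\theta\in[0,\pi]$ for which the common image of $r(\theta)$ and $r'(\theta)$ lies in $H$. Outside $\Theta$, both sides of \eqref{eq:same} are false. Let $I$ be a component of $\Theta$. The rays $r(\theta)$, $\theta\in I$, sweep a connected subset of $f^{-1}(H)$, so either all or none of them lie in $U$. The same is true for $r'$. It is therefore enough to prove \eqref{eq:same} for one $\theta\in I$.

If $r(\theta)$ is a crease for some $\theta\in I$, then $r(\theta)$ and $r'(\theta)$ are locked. They are not hinges, since their image lies in $H$, so Lemma~\ref{lem:lock}(a) applies. Otherwise $I$ contains neither $0$ nor $\pi$, and along $I$ the image ray turns monotonically at unit speed, starting and ending on $\ell$. Then $I=(0,\pi)$ and there is no inner crease. By assumption $r(0)$ and $r'(0)$ are not hinges, and Lemma~\ref{lem:lock}(a) gives \eqref{eq:same} for small $\theta>0$.

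An inner ray $r(\theta)$ is a hinge exactly when membership in $U$ differs just before and just after $\theta$, which gives the second claim. For the last one, \eqref{eq:same} shows that the images still agree after the move. Corresponding creases are then either both old or both new, and they are locked by part (a) or (b) of Lemma~\ref{lem:lock} respectively.
\end{proof}

\subsection{Seams}
The \emph{birth time} of a crease is the index of the latest move at which it became a crease. A single move can open some of the creases born at a given time and leave the others in place. The next proposition identifies groups of creases which are always opened together.

\begin{prop}\label{prop:seams}
In each state of the sequence, the creases can be partitioned into sets, called \emph{seams}, as follows. The creases of a seam $\beta$ have a common birth time. Their union, also denoted by $\beta$, carries a continuous \emph{parameter} $p_\beta:\beta\to\bbR$ which is isometric on each edge. Moreover, the following hold.
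\begin{enumerate}
\item[\textup{(S1)}] Let $v$ be an interior point of $K$ lying on a crease. Among the crease rays at $v$, exactly two have the earliest birth time. They are opposite and belong to one seam $\beta$, and $p_\beta$ decreases along one and increases along the other. We say that $\beta$ \emph{passes through} $v$. The two fans going from the decreasing ray to the increasing ray are called \emph{fans of $\beta$ at level $p_\beta(v)$}.
\item[\textup{(S2)}] Any two fans of the same seam at the same level are matched.
\item[\textup{(S3)}] Join two creases by an \emph{end tie} if they carry the two end rays of a fan of a seam. Join them by an \emph{inner tie} if they carry inner rays $r(\theta)$ and $r'(\theta)$, where $r,r'$ are fans of the same seam at the same level. Then the seams are the classes of the equivalence relation generated by the ties. For an inner tie, the parameter is the same function of arc length along $r(\theta)$ and $r'(\theta)$.
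\end{enumerate}
\end{prop}

Note that a seam passes through all the interior points of its edges, but not necessarily through all its vertices.

\begin{proof}
The flat sheet has no creases. Assume that the statement holds before a move.

\emph{Step 1: in each seam, either all edges are hinges or none is.}
By (S3), it suffices to check that two tied creases are both hinges or both not. For an inner tie this is Lemma~\ref{lem:fan}, since the fans involved have an inner crease.

Consider the end tie of a fan $r$ at $v$. If $r$ has an inner crease, apply \eqref{eq:same} to $r$ and its mirror. It shows that neither end ray is a hinge. If $r$ has no inner crease, then neither has its mirror, and both half-discs at $v$ are mapped isometrically. Suppose that one end ray is a hinge. Then the common diameter of the half-discs is mapped into $\ell$, so each half-disc is entirely moved or entirely fixed. Thus the other end ray is a hinge too, and no further ray at $v$ is a hinge.

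We say that a seam \emph{dies} if its edges are hinges, and \emph{survives} otherwise. We have also shown the following.
\begin{enumerate}
\item[$(*)$] If a seam dies, then its fans have no inner creases, and the points through which it passes lie on no crease after the move.
\end{enumerate}

\emph{Step 2: surviving seams.}
We keep these seams and their parameters. Let $v$ be an interior point lying on a crease both before and after the move. By $(*)$, the seam which passed through $v$ survives, and its two rays remain the oldest at $v$. Hence (S1) holds at $v$, and each surviving seam has exactly the same fans as before.

The end rays of these fans are not hinges. By Lemma~\ref{lem:fan}, fans at the same level remain matched and acquire new creases at the same angles. Their ties therefore never join an old crease to a new one. Every former tie between surviving creases is still present: for an inner tie, the seam whose fans define it survives by $(*)$. No further ties arise between old creases.

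\emph{Step 3: new seams.}
Let $v$ be an interior point lying on a crease after the move, but not before it. The folding map was an isometry near $v$, so the flap is a half-disc near $v$. There are thus exactly two crease rays at $v$. They are new and opposite, and they are mapped onto opposite rays of $\ell$. Fix an isometry from $\ell$ to $\bbR$, and define the parameter on all new creases by composing it with the folding map. This determines the two fans at $v$. They have no inner creases, so their only tie is the end tie.

Define the new seams as the classes of new creases under the ties. Then (S1) holds everywhere. So does (S3), because two new rays joined by an inner tie have the same image. Finally, consider two fans of a new seam at the same level. Both are mapped isometrically onto the half-disc on the side of $\ell$ opposite to $H$, with the same centre and the same initial ray. Their corresponding end rays are locked by Lemma~\ref{lem:lock}(b). This proves (S2).
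\end{proof}

\subsection{Proof of Theorem~\ref{th:fact}}
Let $(f,h)$ be the final state. List its seams as $\beta_1,\dots,\beta_k$ in order of non-decreasing birth time, and write $p_j=p_{\beta_j}$. A value of $p_j$ is \emph{regular} if it is not attained at a vertex of $\beta_j$.

At an interior vertex, the two oldest crease rays are tied, and every other crease ray is tied to its mirror image. Each $\beta_j$ therefore has even degree at every interior vertex. Since $K$ is a disc, there is a colouring $c_j$ of the triangles by $\bbZ/2\bbZ$ which changes exactly across the edges of $\beta_j$. Its two colour classes form a splitting $(A_j,B_j)$. The triangles around any vertex are connected through edges at that vertex, so $A_j\cap B_j=\beta_j$.

\begin{lem}\label{lem:sides}
Let $i<j$. Two points of $\beta_i$ with the same regular parameter both lie in $A_j\setminus B_j$ or both lie in $B_j\setminus A_j$.
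\end{lem}
\begin{proof}
Fix $j$ and use strong induction on $i$. For an edge or a ray $e$ not contained in $\beta_j$, let $c(e)$ be the common value of $c_j$ on its triangles.

For $s\in\bbR$, let $n(s)$ be the number of inner rays belonging to $\beta_j$ in a fan of $\beta_i$ at level $s$, with $n(s)=0$ if there is no such fan. By (S2) and (S3), this does not depend on the choice of the fan. In particular, $n(s)=0$ whenever $s$ is the parameter of an interior point of an edge of $\beta_i$. Hence $n$ has finite support, and if we set
\[
\chi(s)=\sum_{s'<s}n(s')\pmod 2,
\]
then $\chi\circ p_i$ takes a constant value $\chi(e)$ on the interior of each edge $e$ of $\beta_i$. It suffices to show that $c(e)+\chi(e)$ is the same for all these edges. By (S3), we may check this across ties.

Across the end tie of a fan at level $s$, both $c$ and $\chi$ change by $n(s)$. Now let $e,e'$ be joined by an inner tie, through rays $r(\theta),r'(\theta)$. Their parameters agree, so $\chi(e)=\chi(e')$. By (S1), $r$ and $r'$ are fans of a seam $\beta_l$ born strictly earlier than $\beta_i$, so $l<i$. The rays $r(0)$ and $r'(0)$ contain points with equal regular values of $p_l$, and the induction hypothesis gives $c(r(0))=c(r'(0))$. Between $0$ and $\theta$, the two fans cross $\beta_j$ at the same angles, again by (S2) and (S3). Therefore $c(e)=c(e')$.
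\end{proof}

We can now remove the seams one by one, starting from the youngest.

\begin{proof}[Proof of Theorem~\ref{th:fact}]
We construct folding maps $g_k,g_{k-1},\dots,g_0$ such that
\begin{enumerate}
\item[(i)] the creases of $g_j$ are the edges of $\beta_1,\dots,\beta_j$;
\item[(ii)] for $i\le j$, points of $\beta_i$ with the same regular parameter have the same image under $g_j$.
\end{enumerate}
For $g_k=f$, property (ii) follows from (S2). Suppose that $g_j$ has been constructed for some $j\ge1$, and let $a<b$ be the extreme values of $p_j$.

For every $s\in(a,b)$, the seam $\beta_j$ passes through a point with parameter $s$. Indeed, otherwise the interior of each edge of $\beta_j$ would have all its parameters below $s$ or all above $s$. Edges of both kinds would occur, and no tie would join edges of different kinds, contradicting (S3).

Let $v$ be such a point. All crease rays of $f$ at $v$, other than the two oldest, belong to seams $\beta_l$ with $l>j$. By (i), the map $g_j$ has only two opposite crease rays at $v$, so it is isometric along $\beta_j$ near $v$. By (ii), the formula $G(p_j(x))=g_j(x)$ defines a function $G$ on the regular values in $(a,b)$. We have just seen that near each $s\in(a,b)$ it agrees with an affine map of unit speed. As $(a,b)$ is connected, it agrees throughout with a single such map, which parametrises a line $\ell_j$. Denoting this map by $G$ as well, we get by continuity
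\begin{equation}\label{eq:straight}
g_j=G\circ p_j\quad\text{on }\beta_j.
\end{equation}

Set $g_{j-1}=g_j$ on $A_j$ and $g_{j-1}=\rho_j\circ g_j$ on $B_j$. By \eqref{eq:straight} this is a folding map, and (F2) holds. The orientation has been reversed exactly on $B_j$, which gives (i) for $g_{j-1}$. Lemma~\ref{lem:sides} gives (ii).

The map $g_0$ has no creases, so it is given by the same isometry on all triangles. This proves (F1). Finally, by \eqref{eq:straight}, the points $x,y$ in (F3) have the same regular parameter, so (F3) is Lemma~\ref{lem:sides}.
\end{proof}

\section{The perimeter inequality}\label{sec:per}
Let $\mathrm dm$ be the isometry-invariant measure on lines $m\subset\bbR^2$, normalised so that the lines meeting a segment $S$ have measure $2|S|$, where $|S|$ is its length. Write $b_0$ for the number of connected components. If $P$ is a finite union of triangles, almost every line $m$ meets $\partial P$ in $2b_0(P\cap m)$ points. Crofton's formula \cite{Santalo} thus reads
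\begin{equation}\label{eq:crofton}
\per P=\int b_0(P\cap m)\,\mathrm dm.
\end{equation}

Let $g$ be a folding map. A \emph{gluing} for $g$ is an equivalence relation $\sim$ on $K$ such that $g$ is constant on its classes. We only use gluings generated by finitely many isometric identifications of open segments. A set is \emph{saturated} if it is a union of classes. For a saturated union of triangles $A$, define the energy
\[
\cE_A(g,\sim)=\int b_0\big((A\cap g^{-1}(m))/{\sim}\big)\,\mathrm dm.
\]
The integrand is at most the number of triangles. It is measurable, being determined by which of finitely many convex sets the line $m$ meets.

\subsection{Basic folds}
\begin{lem}\label{lem:energy}
The energy has the following properties.
\begin{enumerate}
\item[\textup{(a)}] $\cE_A(\rho\circ g,\sim)=\cE_A(g,\sim)$ for every isometry $\rho$ of the plane.
\item[\textup{(b)}] $\cE_K(g,\sim)$ does not increase when $\sim$ is replaced by a larger gluing for $g$.
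\item[\textup{(c)}] $\per g(A)\le\cE_A(g,\sim)$, with equality if $g$ is the restriction of an isometry.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is the invariance of $\mathrm dm$. A continuous surjection does not increase $b_0$, which gives (b). Applying this fact to the map $(A\cap g^{-1}(m))/{\sim}\to g(A)\cap m$ and using \eqref{eq:crofton}, we obtain (c).
\end{proof}

The next statement is the counterpart of locality in \cite{BH}.

\begin{prop}\label{prop:basic}
Let $\sim$ be a gluing for $g$ and let $(A,B)$ be a splitting into saturated sets. Put $\beta=A\cap B$ and $S=g(\beta)$. Assume that $S$ lies in a line $\ell$, and that $\beta\cap g^{-1}(z)$ is a single class for all but finitely many $z\in S$. Then
\begin{equation}\label{eq:local}
\cE_K(g,\sim)=\cE_A(g,\sim)+\cE_B(g,\sim)-2|S|.
\end{equation}
Consequently, if $g'=g$ on $A$ and $g'=\rho\circ g$ on $B$, where $\rho$ is the reflection in $\ell$, then $\cE_K(g',\sim)=\cE_K(g,\sim)$.
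\end{prop}
\begin{proof}
Let $m\ne\ell$ be a line avoiding the exceptional points $z$. Since $A$ and $B$ are closed and saturated, the space $g^{-1}(m)/{\sim}$ is the union of its closed subspaces $(A\cap g^{-1}(m))/{\sim}$ and $(B\cap g^{-1}(m))/{\sim}$. They share exactly one point if $m$ meets $S$, and are disjoint otherwise. Their numbers of components therefore add up, with $1$ subtracted in the first case. Integrating over $m$ gives \eqref{eq:local}.

The hypotheses also hold for $g'$, with the same $S$. By Lemma~\ref{lem:energy}(a), the right-hand side of \eqref{eq:local} is the same for $g$ and $g'$.
\end{proof}

\subsection{Reduction to basic folds}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the factorisation given by Theorem~\ref{th:fact}. For $0\le j\le k$, write $x\sim_jy$ if $x=y$, or if for some $i\le j$ we have $x,y\in\beta_i$ and $g_i(x)=g_i(y)$, this point not being the image under $g_i$ of a vertex of $\beta_i$. The interior of an edge belongs to at most one $\beta_i$, so $\sim_j$ is an equivalence relation.

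Let $j\ge1$. The classes of $\sim_j$ coming from $\beta_j$ lie in $A_j\cap B_j$. Together with (F3), this shows that $A_j$ and $B_j$ are saturated for $\sim_j$. Since $g_j=g_{j-1}$ on $\beta_j$, induction and (F2) show that $\sim_j$ is a gluing for both $g_{j-1}$ and $g_j$. Proposition~\ref{prop:basic} and Lemma~\ref{lem:energy}(b) now give
\[
\cE_K(g_j,\sim_j)=\cE_K(g_{j-1},\sim_j)\le\cE_K(g_{j-1},\sim_{j-1}).
\]
Using Lemma~\ref{lem:energy}(c) at both ends of this chain, we conclude that
\[
\per f(K)\le\cE_K(g_k,\sim_k)\le\cE_K(g_0,\sim_0)=\per K.
\]

If $k=0$, then $f$ is the restriction of an isometry and equality holds. Let $k\ge1$, and set $P=f(A_k)$, $Q=f(B_k)$ and $S=f(\beta_k)$. The edges of $\beta_k$ are creases of $f$, so $P\cap Q$ contains both $S$ and a disc disjoint from $\ell_k$. The measure $\mu$ of the set of lines meeting $P\cap Q$ is therefore strictly greater than $2|S|$. On each of these lines, a component of $P\cap m$ meets a component of $Q\cap m$. By \eqref{eq:crofton}, Lemma~\ref{lem:energy}(c) and \eqref{eq:local},
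\begin{align*}
\per f(K)&\le\per P+\per Q-\mu\\
&<\cE_{A_k}(f,\sim_k)+\cE_{B_k}(f,\sim_k)-2|S|=\cE_K(f,\sim_k)\le\per K.\qedhere
\end{align*}
\end{proof}

\section{Hidden flaps}\label{sec:hidden}
We turn to Theorem~\ref{th:hidden}. Points of the sheet are written $(x,y)$ and points of the image $(X,Y)$. For $\delta>0$ we use the zigzag $\psi_\delta(t)=\dist(t,2\delta\bbZ)$, which satisfies
\begin{equation}\label{eq:halve}
\psi_{\delta/2}=\min(\psi_\delta,\delta-\psi_\delta).
\end{equation}
Heights will be specified by a linear order on the faces, from bottom to top. A crease joining two consecutive faces cannot violate (N1) or (N2). Also, (N1) holds for a crease if the faces in its span all lie on one side of a line containing its image.

\begin{proof}[Proof of Theorem~\ref{th:hidden}]
By scaling, we may take $K=[0,n]^2$ with $n\ge4$ even. We call $[i,i+1]\times[0,n]$ the $i$-th \emph{column}. In every move below, the prescribed order preserves that of the overlapping fixed triangles, so we check only that the flap is connected and that the result is non-crossing.

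\emph{Step 1: two accordions.}
Fold successively along $y=1,\dots,n-1$ and then along $x=1,\dots,n-1$, each time turning the whole remaining part of the sheet over the top. The resulting map is $(\psi_1(x),\psi_1(y))$. Its faces are the unit squares, ordered by the following rule.
\begin{enumerate}
\item[(R)] The columns come in increasing order. Within the $i$-th column, faces come in the order in which they are met as $y$ increases if $i$ is even, and as $y$ decreases if $i$ is odd.
\end{enumerate}
At each stage, the horizontal creases join consecutive faces. The creases on one vertical line of the sheet have nested spans, and the faces in these spans lie on one side of their image. Creases on two different vertical lines can have overlapping images only if the abscissae have the same parity, and then their spans are disjoint. All these states are therefore non-crossing.

\begin{figure}[ht]
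\centering
\begin{tikzpicture}[scale=1.1,line join=round]
\fill[black!12] (1,0) rectangle (3,2);
\draw (0,0) grid (4,4);
\foreach \a in {1,3}{\foreach \b in {1,3}{
\draw[blue,thick] (\a-1,\b)--(\a,\b-1)--(\a+1,\b)--(\a,\b+1)--cycle;}}
\fill (2,1) circle (2.5pt);
\fill (2,3) circle (2.5pt);
\end{tikzpicture}
\caption{The creases after Step 2, for $n=4$. The dots become the tips of the teeth. The square $R_{(2,1)}$ of Step 4 is shaded.}
\label{fig:pattern}
\end{figure}

\emph{Step 2: diagonals.}
The components of the preimage of $\{X+Y>1\}$ are the diamonds $|x-a|+|y-b|<1$ with $a$ and $b$ odd (see Figure~\ref{fig:pattern}). Reflect them one at a time, always ordering the faces by (R).

Creases within a column join consecutive faces. A crease between two columns is mapped into $\{X=0\}$ if its abscissa is even, and into $\{X=1\}$ or $\{Y=0\}$ if it is odd. Since the image of $K$ stays in $[0,1]^2$, (N1) holds. Condition (N2) holds for the same reason as in Step 1.

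Denote the resulting map by $(u,w)$. It sends each of the $2n^2$ half-squares isometrically onto $\Delta=\{X\ge0,\ Y\ge0,\ X+Y\le1\}$. The function $1-u$ is the $\ell^\infty$-distance to the set of lattice points with $x$ odd and $y$ even. The function $1-w$ is the $\ell^\infty$-distance to those with $x$ even and $y$ odd.

\emph{Step 3: narrowing.}
Let $M=n(n-2)/4$, and fix a negative power of two $\delta<1/(8M)$. For $\eta=1/2,1/4,\dots,\delta$ in turn, reflect the components of the preimage of $\{X>\eta\}$ one at a time. By \eqref{eq:halve}, the final map is $(\psi_\delta(u),w)$.

At each stage, on every component $D$ of $\{u>0\}$, the map has the form $(\phi_D(u),w)$, where $\phi_D\ge0$ is piecewise linear with slopes $\pm1$ and $\phi_D(0)=0$. Each half-square is cut into strips along the levels of $u$ at which $\phi_D$ changes slope. In the order of Step 2, the two halves of a unit square are consecutive. Replace the lower half by its strips in order of increasing $u$, and the upper half by its strips in order of decreasing $u$. Creases inside a half-square then join consecutive faces. The other creases lie on the hypotenuses or on the legs of the half-squares.

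A crease on a hypotenuse joins two corresponding strips $\{s\le u\le t\}$ in one unit square. Its image lies in $\{Y\ge1-t\}$, while the faces strictly inside its span have $u\ge t$ and so lie in $\{Y\le1-t\}$. This gives (N1). Two such creases have nested spans if they lie in the same unit square, and disjoint spans otherwise. Their images have slope $\pm1$, so they share no segment with the images of the other creases.

Creases on legs are mapped into the coordinate axes, and the image of $K$ stays in the first quadrant, which gives (N1). Two different legs mapped into the same axis involve four distinct half-squares, so (N2) for their creases is inherited from Step 2. A leg in $\{u=0\}$ joins only one pair of faces. A leg in $\{w=0\}$ has $y$ even or $x$ odd along it, and by (R) it joins the lower half of one unit square to the upper half of another. The strips on its two sides are thus ordered oppositely, and the spans of its creases are nested.

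\emph{Step 4: teeth.}
There are $M$ lattice points $z=(a,b)$ in the interior of $K$ with $a$ even and $b$ odd. List them as $z_1,\dots,z_M$ with $b$ non-decreasing. The open square $R_z=(a-1,a+1)\times(b-1,b+1)$ is a component of $\{w>0\}$. By (R), every face lying between the lowest and the highest face of $R_{(a,b)}$ belongs to some $R_{(a,b')}$ with $b'\le b$.

Set $c_q=(2q-\frac12)\delta<\frac14$. For $q=1,\dots,M$ in turn, reflect
\[
U_q=R_{z_q}\cap\{w>\psi_\delta(u)+c_q\}
\]
in the line $\lambda_q=\{Y=X+c_q\}$. Insert the moved faces, in reversed order, as one block immediately above the highest face of $R_{z_q}$.

The set $U_q$ is connected. Indeed, from any of its points one can increase $w$ at constant $u$ up to the hypotenuse, and then follow the hypotenuse to $z_q$, without decreasing $w-\psi_\delta(u)$. Since $w=0$ on $\partial R_{z_q}$, it is a component of the preimage of $\{Y>X+c_q\}$. The reflection is $(X,Y)\mapsto(Y-c_q,X+c_q)$. After the move, $U_q$ is therefore mapped into $[0,1]\times[c_q,c_q+\delta]$, and all of $R_{z_q}$ into $\{Y\le c_q+\delta\}$.

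We check that the new state is non-crossing. Both conditions are inherited when only fixed objects, or only moved objects, are involved. The span of a moved crease lies within the new block, which contains no fixed face. Hence it causes no violation with a fixed face or a fixed crease. Next, consider a fixed crease whose span contains the new block. It cannot join two faces from the same unit square or have been moved in Step 4, because the block lies outside the spans of all such creases. It thus lies on an unmoved part of a leg, and its image is in a coordinate axis. As the moved faces stay in the first quadrant, (N1) holds for it.

It remains to consider the new creases. Their images lie in $\lambda_q\cap\{Y\ge c_q\}$. A face in the span of one of them belongs either to $R_{z_q}$, which now lies on one side of $\lambda_q$, or to some $R_{z_{q'}}$ with $q'<q$, which lies in $\{Y<c_q\}$. This gives (N1). The new creases have nested spans, since the block is reversed. Any other crease whose image has slope $1$ is mapped into some $\lambda_{q'}$ with $q'<q$, or into a line $\{Y=X+c\}$ with $c\in\delta\bbZ$. None of these lines is $\lambda_q$, so (N2) holds.

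\emph{Conclusion.}
The final figure $f(K)$ is contained in
\[
\big([0,\delta]\times[0,1]\big)\cup\bigcup_{q=1}^M\big([0,1]\times[c_q,c_q+\delta]\big).
\]
It contains the segments $(\delta,1-c_q)\times\{c_q\}$, which come from $U_q\cap\{u=0\}$. As $c_q-c_{q-1}=2\delta$, these segments lie on its boundary, and each has length at least $1/2$. Hence
\[
\per f(K)\ge\frac M2=\frac{n-2}{32}\,\per K,
\]
and it suffices to take $n>32L+2$.
\end{proof}

\section{Future directions}\label{sec:future}
Three questions are left open by these arguments. The first concerns a model between our two, in which a hidden flap may be turned over inside a pocket, but the order of its own layers must be reversed. Lemma~\ref{lem:lock}(a) need not hold for such moves, while Steps 2 and 3 of Section~\ref{sec:hidden} are not of this type. The second is quantitative: Theorem~\ref{th:main} shows that any gain in perimeter requires a move which is not simple, and we do not know how many such moves are needed for a given gain. The third concerns sheets with holes. We used that $K$ is a disc in order to obtain two sides for each seam, and we do not know whether \eqref{eq:per} holds for simple moves without this assumption.

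\end{document}
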